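\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\oT}{\overline{\mathsf{T}}}
\newcommand{\bQG}{\mathbf{Q}_{G}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\lng}{w_{\circ}}
\newcommand{\ve}{\varepsilon}
\newcommand{\QLS}{\mathrm{QLS}}
\newcommand{\QBG}{\mathrm{QBG}}
\newcommand{\SB}{\mathrm{BG}^{\frac{\infty}{2}}}
\newcommand{\SLS}{\mathbb{B}^{\frac{\infty}{2}}}
\newcommand{\sell}{\ell^{\frac{\infty}{2}}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\mcr}[1]{\lfloor #1\rfloor}
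\newcommand{\ha}[1]{\widehat{#1}}
\newcommand{\reach}[1]{\rightsquigarrow_{#1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gch}{gch}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{\Large\bf A short proof of the anti-dominant Chevalley formula\\[2mm]
for semi-infinite flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Chevalley formula of Naito, Orr, and Sagaki for
anti-dominant weights in the equivariant $K$-group of semi-infinite flag
manifolds, in all types and for all anti-dominant weights. The known formula
for the graded characters of level-zero Demazure modules can be read as an
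ordered product of $|W|\times|W|$ matrices $1+\sQ$, one for each affine wall
met by a line segment. Every $\sQ^{2}$ is a scalar, so the factors can be
removed one at a time by multiplying by $1-\sQ$, and the Chevalley formula is
the expansion of the resulting product. This replaces the standard monomial
theory, the string property, and the Demazure operators of the original proof.
\end{abstract}

\section{Introduction.}\label{sec:intro}

Let $G$ be a simply-connected simple algebraic group over $\BC$, with maximal
torus $H$, Borel subgroup $B$, Weyl group $W$, weight lattice $P$, and coroot
lattice $Q^{\vee}$. The semi-infinite flag manifold $\bQG$ carries line bundles
$\CO_{\bQG}(\nu)$, $\nu\in P$, and contains Schubert varieties $\bQG(x)$ indexed
by the subset $W_{\af}^{\ge0}=\{wt_{\xi}\mid w\in W,\ \xi\in Q^{\vee,+}\}$ of
$W_{\af}=W\ltimes Q^{\vee}$. A Chevalley formula expands
$[\CO_{\bQG}(\nu)]\otimes[\CO_{\bQG(x)}]$ in Schubert classes. Such a formula was
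found by Kato, Naito, and Sagaki \cite{KNS} for dominant $\nu$, and by Naito,
Orr, and Sagaki \cite{NOS} for anti-dominant $\nu$. Through Kato's isomorphism
\cite{Kat}, the latter yields the Chevalley formula for the quantum $K$-theory
of $G/B$ (see \cite{LNS}). Our aim is to give a short proof of it.

The formula is a sum over the finite set $\QLS(-\lng\lambda)$ of quantum
Lakshmibai-Seshadri (LS) paths, where $\lng\in W$ is the longest element. This
set and the statistics $\wt$, $\deg$, $\kappa$, $\zeta$ are recalled in
\S\ref{subsec:QLS}.

\begin{ithm}[{\cite[Theorem~1]{NOS}}]\label{ithm1}
For every dominant weight $\lambda\in P^{+}$ and every
$x=wt_{\xi}\in W_{\af}^{\ge0}$, the following holds in
$K_{H\times\BC^{*}}(\bQG)$:
\begin{equation}\label{eq:K}
\begin{split}
&[\CO_{\bQG}(-\lambda)]\otimes[\CO_{\bQG(x)}]\\
&\quad=\sum_{v\in W}\
\sum_{\substack{\eta\in\QLS(-\lng\lambda)\\ \kappa(\eta,v)=w}}
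(-1)^{\ell(v)-\ell(w)}q^{-\deg(\eta)+\pair{-\lng\lambda}{\xi}}\be^{-\wt(\eta)}
[\CO_{\bQG(vt_{\xi+\zeta(\eta,v)})}].
\end{split}
\end{equation}
In particular, this product lies in the submodule $K'_{H\times\BC^{*}}(\bQG)$ of
finite $\BC[q,q^{-1}][P]$-linear combinations of Schubert classes.
\end{ithm}

\begin{ithm}[{\cite[Theorem~2]{NOS}}]\label{ithm2}
Formula \eqref{eq:K} with $q=1$ holds in the specialization $K'_{H}(\bQG)$ of
$K'_{H\times\BC^{*}}(\bQG)$ at $q=1$.
\end{ithm}

We use the same $K$-groups as \cite[\S1]{NOS}. With those definitions (see
\S\ref{subsec:gch}), both theorems are immediate from the next identity for the
graded characters of the Demazure submodules $V_{x}^{-}(\mu)$ of level-zero
extremal weight modules.

\begin{ithm}[{\cite[Corollary~4]{NOS}}]\label{ithm3}
If $\lambda$, $\mu$, and $\mu-\lambda$ lie in $P^{+}$, and
$x=wt_{\xi}\in W_{\af}$, then
\begin{equation}\label{eq:main}
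\begin{split}
&\gch V_{x}^{-}(\mu-\lambda)\\
&\quad=\sum_{v\in W}\
\sum_{\substack{\eta\in\QLS(\lambda)\\ \kappa(\eta,v)=w}}
(-1)^{\ell(v)-\ell(w)}q^{-\deg(\eta)+\pair{\lambda}{\xi}}\be^{-\wt(\eta)}
\gch V_{vt_{\xi+\zeta(\eta,v)}}^{-}(\mu).
\end{split}
\end{equation}
\end{ithm}

We also recover the version for semi-infinite LS paths, whose notation is
recalled in \S\ref{subsec:SLS}. For $\mu\in P^{+}$, put
$\mu_{i}:=\pair{\mu}{\alpha_{i}^{\vee}}$ and
$D_{\mu}:=\prod_{i\in I}\prod_{k=1}^{\mu_{i}}(1-q^{-k})$.

\begin{icor}[{\cite[Theorem~3]{NOS}}]\label{icor4}
Under the hypotheses of Theorem~\ref{ithm3},
\begin{equation}\label{eq:mainS}
\frac{D_{\mu-\lambda}}{D_{\mu}}\gch V_{x}^{-}(\mu-\lambda)
=\sum_{\substack{y\in W_{\af}\\ y\succeq x}}\
\sum_{\substack{\pi\in\SLS(\lambda)\\ \iota(\pi)\preceq\Pi^{J_{\lambda}}(y)\\
\kappa(\pi,y)=x}}
(-1)^{\sell(y)-\sell(x)}\be^{-\wt(\pi)}\gch V_{y}^{-}(\mu).
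\end{equation}
\end{icor}

Here is the idea of the proof. To each affine wall $L$ we attach a matrix
$\sQ_{L}$, indexed by $W$, whose square is a scalar. Let $\sT(\mu,\nu)$ be the
product of the matrices $1+\sQ_{L}$ over the walls met by the segment from $\mu$
to $\nu=\mu-\lambda$, and let $\oT(\mu,\nu)$ be the product of the matrices
$1-\sQ_{L}$ in the opposite order. Then
\[
\oT(\mu,\nu)\,\sT(\mu,\nu)=D_{\mu}/D_{\nu},\qquad
\sT(\mu,0)=\sT(\mu,\nu)\,\sT(\nu,0).
\]
The first equality comes from cancelling factors in pairs, and the second from
deforming a broken line into a segment. The known character formula says that
the vector $\bg(\mu)=(\be^{-w\mu}\gch V_{w}^{-}(\mu))_{w\in W}$ is
$D_{\mu}^{-1}\sT(\mu,0)\one$, where all entries of $\one$ are $1$. Hence
$\bg(\nu)=\oT(\mu,\nu)\bg(\mu)$, which is \eqref{eq:main} once the product is
expanded.

Let us compare this with earlier work. The proof in \cite{NOS} refines the
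standard monomial theory of \cite{KNS}, establishes a string property for
certain subsets of the crystal $\SLS(\lambda)$, deduces a recursion under
Demazure operators, and then inducts on $\lambda$. The formula for arbitrary
weights in \cite{LNS} takes Theorem~\ref{ithm1} as an input; see \cite{KLN,KN}
for its version for characters. We know of no earlier proof of
Theorem~\ref{ithm3} that is independent of \cite{NOS}.

Our proof of Theorem~\ref{ithm3} uses neither a result of \cite{NOS} nor the
dominant Chevalley formula. It quotes standard facts about paths in the quantum
Bruhat graph (Propositions~\ref{prop:shell} and \ref{prop:para}) and the
character formula for a single module $V_{x}^{-}(\mu)$ (Theorem~\ref{thm:gch}).
The latter is a form of the path formula from which \cite{NOS} also starts (see
Remark~\ref{rem:gch}). Corollary~\ref{icor4} needs in addition the usual
description of the semi-infinite Bruhat graph (Proposition~\ref{prop:SB}).

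The tools themselves are not new. The $\sQ_{L}$ are the quantum Bruhat operators
of Brenti, Fomin, and Postnikov \cite{BFP}, with parameters inserted.
Multiplying such operators along an alcove path is the method of Lenart and
Postnikov \cite{LP1} for $G/B$, and our ordering of walls is a variant of their
lexicographic chain \cite{LP2}. Operators of both signs, and the relations
between them, are used in \cite{LNS,KLN}. Proposition~\ref{prop:curve} is a
matrix form of the independence of the quantum alcove model from the reduced
alcove path, which is proved by Yang-Baxter moves in \cite{LL,KLN}. The
bijections in the proof of Proposition~\ref{prop:entries} are essentially those
of \cite{LNSSS2} and \cite[\S4]{LNS}. Alcove path formulas for these characters,
and recursions that raise the weight, appear in \cite{OS,FM,FMO}. Our
contribution is to show that these tools prove the anti-dominant formula
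outright, by one cancellation of finite matrices.

Sections~\ref{sec:QBG} and \ref{sec:QLS} contain the definitions and the quoted
results. Section~\ref{sec:wall} establishes the two matrix identities above.
Theorems~\ref{ithm1}--\ref{ithm3} are proved in Section~\ref{sec:prf}, and
Corollary~\ref{icor4} in Section~\ref{sec:SLS}. Appendix~\ref{sec:ex} works out
an example, and Appendix~\ref{sec:van} shows that the right-hand side of
\eqref{eq:main} vanishes when $\mu-\lambda\notin P^{+}$.

\section{Quantum Bruhat graph.}\label{sec:QBG}

\subsection{Root systems and reflection orders.}

We write $\alpha_{i}$ and $\varpi_{i}$, $i\in I$, for the simple roots and the
fundamental weights, $Q$ for the root lattice, $\Delta^{+}$ for the set of
positive roots, and $\rho$ for half their sum. For $\xi\in Q^{\vee}$, the
inequality $\xi\ge0$ means
$\xi\in Q^{\vee,+}=\sum_{i}\BZ_{\ge0}\alpha_{i}^{\vee}$. For
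$p\in P_{\BR}:=\BR\otimes_{\BZ}P$, set
\[
\Delta^{+}(p):=\{\beta\in\Delta^{+}\mid\pair{p}{\beta^{\vee}}\in\BZ\}.
\]
A subset $J\subset I$ determines $W_{J}$, $\Delta_{J}^{+}$, $\rho_{J}$, and
$Q_{J}^{\vee}$ in the usual way. Let $\mcr{u}$ be the shortest element of
$uW_{J}$, let $W^{J}:=\{\mcr{u}\mid u\in W\}$, and let
$[\,\cdot\,]^{J}:Q^{\vee}\to Q_{I\setminus J}^{\vee}$ be the projection along
$Q_{J}^{\vee}$. For $\lambda\in P^{+}$, put
$J_{\lambda}:=\{i\in I\mid\lambda_{i}=0\}$.

A \emph{reflection order} is a total order on $\Delta^{+}$ in which $\gamma$
lies between $\alpha$ and $\beta$ whenever $\alpha\ne\beta$ and
$\gamma^{\vee}=a\alpha^{\vee}+b\beta^{\vee}$ with $a,b>0$. The reverse of a
reflection order is again one. We fix a reflection order $\lhd_{0}$, which
serves only to break ties. A continuous map $c$ from an interval to $P_{\BR}$ is
called a \emph{descending curve} if $\pair{c(t)}{\beta^{\vee}}$ is strictly
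decreasing in $t$ for every $\beta\in\Delta^{+}$.

\begin{lem}\label{lem:order}
Let $c$ be a descending curve such that $\pair{c(t)}{\beta^{\vee}}$ has a zero
$t_{\beta}$ for every $\beta\in\Delta^{+}$. Order $\Delta^{+}$ by increasing
$t_{\beta}$, breaking ties by $\lhd_{0}$. The result is a reflection order.
\end{lem}

\begin{proof}
Let $\gamma^{\vee}=a\alpha^{\vee}+b\beta^{\vee}$ with $a,b>0$. If
$t_{\alpha}=t_{\beta}$, then $t_{\gamma}$ has the same value, and $\lhd_{0}$
decides. If $t_{\alpha}<t_{\beta}$, then $\pair{c(t)}{\gamma^{\vee}}$ is positive
at $t_{\alpha}$ and negative at $t_{\beta}$, so $t_{\alpha}<t_{\gamma}<t_{\beta}$.
\end{proof}

For $\lambda\in P^{+}$, the curve $c(t)=-\lambda-t\rho$, $t\in\BR$, gives a
reflection order $\lhd_{\lambda}$. It lists the roots by decreasing
$\pair{\lambda}{\beta^{\vee}}/\pair{\rho}{\beta^{\vee}}$, so the roots in
$\Delta_{J_{\lambda}}^{+}$ come last.

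\subsection{Shortest directed paths.}

\begin{dfn}
The quantum Bruhat graph $\QBG(W^{J})$ has vertex set $W^{J}$. For $u\in W^{J}$
and $\beta\in\Delta^{+}\setminus\Delta_{J}^{+}$, it has an edge
$u\xrightarrow{\beta}v=\mcr{us_{\beta}}$ if $\ell(v)-\ell(u)$ equals $1$ (a Bruhat
edge) or $1-2\pair{\rho-\rho_{J}}{\beta^{\vee}}$ (a quantum edge). For
$J=\emptyset$ we write $\QBG(W)$. The weight $\wt(\bp)$ of a directed path $\bp$
is the sum of the coroots of the labels of its quantum edges.
\end{dfn}

All paths in graphs are directed, and may have length $0$. Unless another graph
is named, they lie in $\QBG(W)$. Every edge of $\QBG(W)$ changes the parity of
the length. Comparing lengths also shows that
\begin{equation}\label{eq:loop}
u\xrightarrow{\beta}us_{\beta}\xrightarrow{\beta}u\ \text{ is a path}
\iff \beta\text{ is simple},
\end{equation}
and that exactly one of these two edges is then a quantum edge. A
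\emph{$p$-path} is a path with all labels in $\Delta^{+}(p)$. We write
$u\reach{p}v$ if $\QBG(W)$ contains a $p$-path from $u$ to $v$.

We quote two propositions. The lemmas of \cite{LNSSS2} are numbered as in
\cite[\S\S2.3, 3.4]{LNS}, where their statements are reproduced.

\begin{prop}\label{prop:shell}
Let $u,v\in W$.
\begin{enumerate}
\item[\rm(1)] {\rm\cite[Theorem~6.4]{BFP}} For each reflection order, exactly one
path from $u$ to $v$ has strictly increasing labels; we call it the increasing
path. It is a shortest path, and its label sequence is lexicographically
smallest among those of the shortest paths.
\item[\rm(2)] {\rm\cite[Lemma~1]{Po}} All shortest paths from $u$ to $v$ have the
same weight, denoted by $\wt(u\Rightarrow v)$.
\item[\rm(3)] {\rm\cite[Lemma~6.7]{LNSSS2}} If $u\reach{p}v$, then every shortest
path from $u$ to $v$ is a $p$-path.
\end{enumerate}
\end{prop}

In \cite{LNSSS2}, part (3) is stated for rational multiples of dominant weights.
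This covers every $p\in P_{\BR}$: without changing $\Delta^{+}(p)$, we can move
$p$ to a nearby rational point and then add a large integer multiple of $\rho$.
By (1), $u\reach{p}v$ always holds if $p\in P$.

\begin{prop}\label{prop:para}
Let $\lambda\in P^{+}$, $J=J_{\lambda}$, $a\in\BQ$, and $u,v\in W$.
\begin{enumerate}
\item[\rm(1)] {\rm\cite[Lemmas~6.2 and 6.6]{LNSSS2}} We have $u\reach{a\lambda}v$
if and only if $\QBG(W^{J})$ contains an $a\lambda$-path from $\mcr{u}$ to
$\mcr{v}$.
\item[\rm(2)] {\rm\cite[Lemma~7.2]{LNSSS2}} If $\bp$ is a shortest path from
$\mcr{u}$ to $\mcr{v}$ in $\QBG(W^{J})$, then
$[\wt(\bp)]^{J}=[\wt(u\Rightarrow v)]^{J}$.
\end{enumerate}
In particular, the relation $u\reach{a\lambda}v$ and the number
$\pair{\lambda}{\wt(u\Rightarrow v)}$ depend only on the cosets $uW_{J}$ and
$vW_{J}$.
\end{prop}

\subsection{Deodhar lifts.}

The next lemma is known (see \cite[\S7]{LNSSS1} and \cite[\S3.4]{LNS}); we
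include its short proof.

\begin{lem}\label{lem:lift}
Fix $J\subset I$, $\sigma\in W^{J}$, and a reflection order.
\begin{enumerate}
\item[\rm(1)] Suppose that the roots in $\Delta_{J}^{+}$ come first, and let
$v\in W$. There is exactly one $\ha{u}\in\sigma W_{J}$ such that the increasing
path from $\ha{u}$ to $v$ has no label in $\Delta_{J}^{+}$. For every
$u\in\sigma W_{J}$, some shortest path from $u$ to $v$ passes through $\ha{u}$.
\item[\rm(2)] Suppose that the roots in $\Delta_{J}^{+}$ come last, and let
$u\in W$. There is exactly one $v\in\sigma W_{J}$ such that the increasing path
from $u$ to $v$ has no label in $\Delta_{J}^{+}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $u\in\sigma W_{J}$. On the increasing path from $u$ to $v$, the labels
in $\Delta_{J}^{+}$ come first, and the vertex reached after them has the
property required of $\ha{u}$. Conversely, let $\ha{u}$ have this property. For
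a small positive multiple $p$ of $\sum_{i\notin J}\varpi_{i}$ we have
$\Delta^{+}(p)=\Delta_{J}^{+}$, and $u\reach{p}\ha{u}$ by \eqref{eq:loop}. By
Proposition~\ref{prop:shell}\,(3), the increasing path from $u$ to $\ha{u}$ has
all its labels in $\Delta_{J}^{+}$. Following it by the increasing path from
$\ha{u}$ to $v$, we obtain the increasing path from $u$ to $v$. Hence $\ha{u}$ is
the vertex found above, and it lies on a shortest path from $u$ to $v$.

(2) Use the same argument, with the labels in $\Delta_{J}^{+}$ at the end of the
path.
\end{proof}

Write $u\le_{v}^{*}u'$ if some shortest path from $u$ to $v$ passes through
$u'$; this is the dual $v$-tilted Bruhat order of \cite{NOS}. The last assertion
of (1) says that $\ha{u}=\max(\sigma W_{J},\le_{v}^{*})$.

\section{Quantum LS paths and graded characters.}\label{sec:QLS}

\subsection{Quantum Lakshmibai-Seshadri paths.}\label{subsec:QLS}

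Let $\lambda\in P^{+}$ and $J=J_{\lambda}$. A quantum LS path
$(w_{1},\dots,w_{s};a_{0},\dots,a_{s})$ of shape $\lambda$ consists of elements
$w_{r}\in W^{J}$ and rational numbers $0=a_{0}<\dots<a_{s}=1$ such that, for
$1\le r<s$, we have $w_{r}\ne w_{r+1}$ and $\QBG(W^{J})$ contains an
$a_{r}\lambda$-path from $w_{r+1}$ to $w_{r}$.

It is convenient to use steps of equal length. Fix $N\ge1$ divisible by all the
nonzero integers $\pair{\lambda}{\beta^{\vee}}$, $\beta\in\Delta^{+}$. Then every
$Na_{r}$ is an integer, and we put $\sigma_{j}:=w_{r}$ for
$a_{r-1}<j/N\le a_{r}$. By Proposition~\ref{prop:para}\,(1), this identifies the
set of quantum LS paths with
\begin{equation}\label{eq:QLS}
\QLS(\lambda)=\bigl\{\eta=(\sigma_{1},\dots,\sigma_{N})\in(W^{J})^{N}\bigm|
\sigma_{j+1}\reach{j\lambda/N}\sigma_{j}\text{ for }1\le j<N\bigr\}.
\end{equation}
The weight and the degree of $\eta$ are
\[
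\wt(\eta):=\frac1N\sum_{j=1}^{N}\sigma_{j}\lambda,\qquad
\deg(\eta):=-\sum_{j=1}^{N-1}\frac jN
\pair{\lambda}{\wt(\sigma_{j+1}\Rightarrow\sigma_{j})}.
\]
For $v\in W$, put $\ha{w}_{0}:=v$ and
$\ha{w}_{j}:=\max(\sigma_{j}W_{J},\le_{\ha{w}_{j-1}}^{*})$ for $1\le j\le N$, and
set
\[
\kappa(\eta,v):=\ha{w}_{N},\qquad
\zeta(\eta,v):=\sum_{j=0}^{N-1}\wt(\ha{w}_{j+1}\Rightarrow\ha{w}_{j}).
\]
If $\sigma_{j+1}=\sigma_{j}$, then $\ha{w}_{j+1}=\ha{w}_{j}$. Repeated entries
therefore have no effect, and these are the statistics used in \cite{NOS}.

\subsection{Demazure submodules and the $K$-group.}\label{subsec:gch}

For $\mu\in P^{+}$, let $V(\mu)$ be the level-zero extremal weight module of
extremal weight $\mu$ over the untwisted quantum affine algebra associated to
$G$. For $x\in W_{\af}$, let $V_{x}^{-}(\mu)$ be the submodule generated, over the
negative part of this algebra, by the extremal vector of weight $x\mu$. Its
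graded character $\gch V_{x}^{-}(\mu)$ is its character written with
$q=\be^{\delta}$, where $\delta$ is the null root.

\begin{thm}[{\cite[Theorem~B]{NNS}, and \cite[Proposition~D.1]{KNS} for
$\xi\ne0$}]\label{thm:gch}
For $\mu\in P^{+}$, $w\in W$, and $\xi\in Q^{\vee}$,
\begin{equation}\label{eq:gch}
\gch V_{wt_{\xi}}^{-}(\mu)=\frac{q^{-\pair{\mu}{\xi}}}{D_{\mu}}
\sum_{\eta=(\sigma_{1},\dots,\sigma_{N})\in\QLS(\mu)}
\be^{\wt(\eta)}q^{\deg(\eta)-\pair{\mu}{\wt(w\Rightarrow\sigma_{N})}}.
\end{equation}
\end{thm}

We recall what is needed of the definition of $K_{H\times\BC^{*}}(\bQG)$ in
\cite[\S1]{NOS}. By construction, it has an injective
$\BC[q,q^{-1}][P]$-linear map $\Phi$ to a module of functions of $\mu\in P$, in
which two functions are identified if they agree for all sufficiently dominant
$\mu$. This map is given by
\[
\Phi([\CO_{\bQG(x)}])(\mu)
=\gch H^{0}(\bQG,\CO_{\bQG(x)}\otimes\CO_{\bQG}(\mu))
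=\gch V_{x}^{-}(-\lng\mu)\qquad(\mu\in P^{+}),
\]
where the second equality is proved in \cite{KNS}. Under $\Phi$, the tensor
product with $[\CO_{\bQG}(\nu)]$ is the shift $f(\mu)\mapsto f(\mu+\nu)$.

\section{Products of matrices over walls.}\label{sec:wall}

\subsection{The matrix of a wall.}

A \emph{wall} is a hyperplane
$L=L_{\beta,k}:=\{p\in P_{\BR}\mid\pair{p}{\beta^{\vee}}=k\}$, with
$\beta\in\Delta^{+}$ and $k\in\BZ$; we call $\beta$ its root. The walls through a
point $p$ correspond bijectively to the roots in $\Delta^{+}(p)$. Define a
$W\times W$ matrix $\sQ_{L}$ over $\BZ[q,q^{-1}][P]$ by
\[
(\sQ_{L})_{u,v}:=
\begin{cases}
\be^{-ku\beta}&\text{if $u\xrightarrow{\beta}v$ is a Bruhat edge},\\
q^{-k}\be^{-ku\beta}&\text{if $u\xrightarrow{\beta}v$ is a quantum edge},\\
0&\text{otherwise}.
\end{cases}
\]
Since $us_{\beta}\beta=-u\beta$, it follows from \eqref{eq:loop} that
\begin{equation}\label{eq:square}
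(1-\sQ_{L})(1+\sQ_{L})=1-\sQ_{L}^{2}=
\begin{cases}
1-q^{-k}&\text{if $\beta$ is simple},\\
1&\text{otherwise}.
\end{cases}
\end{equation}
For $u\reach{p}v$, set $m_{p}(u,v):=\be^{vp-up}\,q^{-\pair{p}{\wt(u\Rightarrow v)}}$.

\begin{lem}\label{lem:point}
Let $p\in P_{\BR}$ and $\Psi\subset\Delta^{+}(p)$. Let $L_{1},\dots,L_{n}$ be the
walls through $p$ with roots in $\Psi$, listed increasingly for some reflection
order. The $(u,v)$ entry of $(1\pm\sQ_{L_{1}})\cdots(1\pm\sQ_{L_{n}})$, with the
same sign in every factor, is
\[
(\pm1)^{\ell(v)-\ell(u)}\,m_{p}(u,v)
\]
if the increasing path from $u$ to $v$ has all its labels in $\Psi$, and is $0$
otherwise. If $\Psi=\Delta^{+}(p)$, the product does not depend on the reflection
order.
\end{lem}

\begin{proof}
Expanding the product gives a sum over the paths from $u$ to $v$ with strictly
increasing labels in $\Psi$. There is at most one such path, and it is a
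shortest path. For $p\in L_{\beta,k}$ and $z\in W$ we have
$k=\pair{p}{\beta^{\vee}}$ and $-kz\beta=zs_{\beta}p-zp$, so the matrix entries
along this path multiply to $m_{p}(u,v)$. Its length has the parity of
$\ell(v)-\ell(u)$. If $\Psi=\Delta^{+}(p)$, then by
Proposition~\ref{prop:shell}\,(3) the path exists exactly when $u\reach{p}v$, a
condition in which the order plays no role.
\end{proof}

\subsection{Deformation of curves.}

Let $c:[0,1]\to P_{\BR}$ be a descending curve. At times $0<t<1$ it meets the
finitely many walls $L_{\beta,k}$ with
$\pair{c(1)}{\beta^{\vee}}<k<\pair{c(0)}{\beta^{\vee}}$, once each. List them as
$L_{1},\dots,L_{n}$ in the order in which they are met, breaking ties by
$\lhd_{0}$, and put $\sT(c):=(1+\sQ_{L_{1}})\cdots(1+\sQ_{L_{n}})$.

\begin{prop}\label{prop:curve}
The matrix $\sT(c)$ depends only on $c(0)$ and $c(1)$.
\end{prop}

\begin{proof}
Let $c'$ be a descending curve with the same endpoints. The curves
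$c_{s}:=(1-s)c+sc'$, $0\le s\le1$, are descending and meet the same walls, and
the time at which $c_{s}$ meets a given wall is continuous in $s$. It suffices to
show that $\sT(c_{s})$ is constant near each $s_{0}\in[0,1]$.

Divide the list of $c_{s_{0}}$ into blocks of walls that are met simultaneously.
Each block consists of all the walls through a point $p=c_{s_{0}}(t)$ with
$0<t<1$. By continuity, for $s$ near $s_{0}$ the list of $c_{s}$ consists of the
same blocks in the same order, with the walls possibly permuted inside each
block. Since
$\pair{c(1)}{\beta^{\vee}}<\pair{p}{\beta^{\vee}}<\pair{c(0)}{\beta^{\vee}}$ for all
$\beta\in\Delta^{+}$, Lemma~\ref{lem:order} applies to the curve $c_{s}-p$. It
shows that $c_{s}$ lists the block of $p$ according to a reflection order. By
Lemma~\ref{lem:point}, the product over this block does not depend on $s$.
\end{proof}

\subsection{Segments between weights.}\label{subsec:T}

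Let $\mu,\nu\in P$ with $\lambda:=\mu-\nu\in P^{+}$. Take $J=J_{\lambda}$ and $N$
as in \S\ref{subsec:QLS}, and put $p_{j}:=\mu-\frac jN\lambda$. The walls
\begin{equation}\label{eq:walls}
L_{\beta,k}\qquad\text{with}\qquad
\pair{\nu}{\beta^{\vee}}<k\le\pair{\mu}{\beta^{\vee}}
\end{equation}
are exactly the walls with root outside $\Delta_{J}^{+}$ that pass through one of
$p_{0},\dots,p_{N-1}$. List them as $L_{1},\dots,L_{n}$: first those through
$p_{0}$, then those through $p_{1}$, and so on, with each block ordered by
$\lhd_{\lambda}$. The list does not depend on $N$. Define
\[
\sT(\mu,\nu):=(1+\sQ_{L_{1}})\cdots(1+\sQ_{L_{n}}),\qquad
\oT(\mu,\nu):=(1-\sQ_{L_{n}})\cdots(1-\sQ_{L_{1}}).
\]

\begin{prop}\label{prop:T}
Let $\mu,\nu,\nu'\in P$ with $\mu-\nu\in P^{+}$ and $\nu-\nu'\in P^{+}$. Then
\begin{align}
\oT(\mu,\nu)\,\sT(\mu,\nu)
&=\prod_{i\in I}\prod_{k=\nu_{i}+1}^{\mu_{i}}(1-q^{-k}),\label{eq:inv}\\
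\sT(\mu,\nu)\,\sT(\nu,\nu')&=\sT(\mu,\nu').\label{eq:mult}
\end{align}
\end{prop}

\begin{proof}
For \eqref{eq:inv}, apply \eqref{eq:square} to $L_{1},\dots,L_{n}$ in turn.

For \eqref{eq:mult}, take $\ve>\ve'>0$ with $\ve\pair{\rho}{\beta^{\vee}}<1/N$ for
all $\beta\in\Delta^{+}$, and consider the segment
\[
c(t):=\mu-t\lambda+\ve(t)\rho,\qquad\ve(t):=(1-t)\ve+t\ve',
\]
from $\mu+\ve\rho$ to $\nu+\ve'\rho$. It is descending, and it meets exactly the
walls \eqref{eq:walls}. The wall through $p_{j}$ with root $\beta$ is met at the
time $t$ given by
\[
\frac{t-j/N}{\ve(t)}=\frac{\pair{\rho}{\beta^{\vee}}}{\pair{\lambda}{\beta^{\vee}}}.
\]
This time lies strictly between $j/N$ and $(j+1)/N$, where the left-hand side is
strictly increasing in $t$. Hence the list of $c$ is $L_{1},\dots,L_{n}$, and
$\sT(c)=\sT(\mu,\nu)$.

For small $\ve>0$, the left-hand side of \eqref{eq:mult} is therefore the matrix
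of the broken line through $\mu+3\ve\rho$, $\nu+2\ve\rho$, $\nu'+\ve\rho$, whose
corner lies on no wall. The right-hand side is the matrix of the segment with
the same endpoints. They agree by Proposition~\ref{prop:curve}.
\end{proof}

\section{Proofs of Theorems~\ref{ithm1}, \ref{ithm2}, and \ref{ithm3}.}
\label{sec:prf}

\subsection{Matrix entries in terms of quantum LS paths.}

For $\mu\in P^{+}$, let $\bg(\mu)$ be the column vector with entries
$\be^{-w\mu}\gch V_{w}^{-}(\mu)$, $w\in W$, and let $\one$ be the column vector
whose entries are all $1$.

\begin{prop}\label{prop:entries}
Let $\lambda,\mu\in P^{+}$, and put $\nu:=\mu-\lambda\in P$.
\begin{enumerate}
\item[\rm(1)] We have $\sT(\mu,0)\one=D_{\mu}\,\bg(\mu)$.
\item[\rm(2)] The $(w,v)$ entry of $\oT(\mu,\nu)$ is
\[
(-1)^{\ell(v)-\ell(w)}\,\be^{v\mu-w\nu}
\sum_{\substack{\eta\in\QLS(\lambda)\\ \kappa(\eta,v)=w}}
\be^{-\wt(\eta)}q^{-\deg(\eta)-\pair{\mu}{\zeta(\eta,v)}}.
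\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $J$ and $N$ for the weight $\mu$. From left to right, the blocks of
$\sT(\mu,0)$ belong to the points $j\mu/N$, $j=N,\dots,1$. By
Lemma~\ref{lem:point} and Proposition~\ref{prop:shell}\,(3), the $w$ entry of
$\sT(\mu,0)\one$ is the sum of $\prod_{j=1}^{N}m_{j\mu/N}(u_{j+1},u_{j})$ over the
sequences $w=u_{N+1},u_{N},\dots,u_{1}$ in $W$ such that, for $1\le j\le N$,
\begin{enumerate}
\item[(a)] $u_{j+1}\reach{j\mu/N}u_{j}$;
\item[(b)] the $\lhd_{\mu}$-increasing path from $u_{j+1}$ to $u_{j}$ has no label
in $\Delta_{J}^{+}$.
\end{enumerate}
Put $\sigma_{j}:=\mcr{u_{j}}$ and $\eta:=(\sigma_{1},\dots,\sigma_{N})$. Condition
(a) depends only on cosets and is automatic for $j=N$, so it says that
$\eta\in\QLS(\mu)$. Given $\eta$, Lemma~\ref{lem:lift}\,(2) shows that exactly one
choice of $u_{N},\dots,u_{1}$ satisfies (b). In the corresponding term, the
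exponent of $\be$ is
\[
\sum_{j=1}^{N}\frac jN(u_{j}\mu-u_{j+1}\mu)=\wt(\eta)-w\mu,
\]
and by Proposition~\ref{prop:para} the exponent of $q$ is
$\deg(\eta)-\pair{\mu}{\wt(w\Rightarrow\sigma_{N})}$. Now compare with
\eqref{eq:gch}.

(2) Take $J$, $N$, and $p_{j}$ as in \S\ref{subsec:T}, and note that
$\Delta^{+}(p_{j})=\Delta^{+}(j\lambda/N)$. From left to right, the blocks of
$\oT(\mu,\nu)$ belong to $p_{N-1},\dots,p_{0}$. Each is listed by the reverse of
$\lhd_{\lambda}$, in which $\Delta_{J}^{+}$ comes first. As in (1), the $(w,v)$
entry is $(-1)^{\ell(v)-\ell(w)}$ times the sum of
$\prod_{j=0}^{N-1}m_{p_{j}}(u_{j+1},u_{j})$ over the sequences
$w=u_{N},\dots,u_{0}=v$ such that, for $0\le j<N$,
\[
u_{j+1}\reach{j\lambda/N}u_{j}\qquad\text{and}\qquad
u_{j+1}=\max(u_{j+1}W_{J},\le_{u_{j}}^{*});
\]
here Lemma~\ref{lem:lift}\,(1) has been used to restate the analog of (b). The
first condition is automatic for $j=0$, and says that
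$\eta:=(\mcr{u_{1}},\dots,\mcr{u_{N}})$ lies in $\QLS(\lambda)$. The second says
that $u_{j}=\ha{w}_{j}$ for all $j$. The sequences thus correspond bijectively to
the $\eta\in\QLS(\lambda)$ with $\kappa(\eta,v)=w$. In the term of $\eta$, the
exponents of $\be$ and $q$ are
\begin{align*}
\sum_{j=0}^{N-1}(u_{j}p_{j}-u_{j+1}p_{j})
&=vp_{0}-wp_{N}+\sum_{j=1}^{N}u_{j}(p_{j}-p_{j-1})=v\mu-w\nu-\wt(\eta),\\
-\sum_{j=0}^{N-1}\pair{p_{j}}{\wt(u_{j+1}\Rightarrow u_{j})}
&=-\pair{\mu}{\zeta(\eta,v)}-\deg(\eta),
\end{align*}
as required.
\end{proof}

\subsection{Completion of the proofs.}

Put $\nu:=\mu-\lambda$. By \eqref{eq:gch}, we have
$\gch V_{vt_{\chi}}^{-}(\mu)=q^{-\pair{\mu}{\chi}}\gch V_{v}^{-}(\mu)$ for all
$\chi\in Q^{\vee}$. Proposition~\ref{prop:entries}\,(2) therefore shows that the
right-hand side of \eqref{eq:main} equals
\begin{equation}\label{eq:RHS}
q^{-\pair{\nu}{\xi}}\,\be^{w\nu}\,\bigl(\oT(\mu,\nu)\bg(\mu)\bigr)_{w}.
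\end{equation}
Since $\nu\in P^{+}$, Propositions~\ref{prop:entries}\,(1) and \ref{prop:T} give
\[
\oT(\mu,\nu)\bg(\mu)
=D_{\mu}^{-1}\,\oT(\mu,\nu)\,\sT(\mu,\nu)\,\sT(\nu,0)\one
=D_{\nu}^{-1}\,\sT(\nu,0)\one=\bg(\nu).
\]
Hence \eqref{eq:RHS} equals
$q^{-\pair{\nu}{\xi}}\gch V_{w}^{-}(\nu)=\gch V_{x}^{-}(\nu)$, and
Theorem~\ref{ithm3} follows.

Now apply Theorem~\ref{ithm3} to the weights $-\lng\lambda$ and $-\lng\mu$. It
says that the images under $\Phi$ of the two sides of \eqref{eq:K} agree at every
$\mu\in\lambda+P^{+}$. As $\Phi$ is injective, we obtain Theorem~\ref{ithm1}. The
sum in \eqref{eq:K} is finite, so setting $q=1$ gives Theorem~\ref{ithm2}. \qed

\section{Reformulation in terms of semi-infinite LS paths.}\label{sec:SLS}

\subsection{Semi-infinite Lakshmibai-Seshadri paths.}\label{subsec:SLS}

Fix $\lambda\in P^{+}$, and take $J$ and $N$ as in \S\ref{subsec:QLS}. Let
$(W^{J})_{\af}$ be the set of Peterson's representatives for
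$W_{\af}/(W_{J}\ltimes Q_{J}^{\vee})$, with projection
$\Pi^{J}:W_{\af}\to(W^{J})_{\af}$. We identify $(W^{J})_{\af}$ with
$W^{J}\times Q_{I\setminus J}^{\vee}$ in such a way that
$\Pi^{J}(ut_{\xi})=(\mcr{u},[\xi]^{J})$. Put
$\sell(ut_{\xi}):=\ell(u)+2\pair{\rho}{\xi}$, and for $z=(\sigma,\xi)$ and
$z'=(\tau,\xi')$ put
\[
d(z,z'):=\xi'-\xi-[\wt(\sigma\Rightarrow\tau)]^{J}.
\]
Let $\SB$ be the semi-infinite Bruhat graph on $(W^{J})_{\af}$, with subgraphs
$\SB_{a\lambda}$ for $a\in\BQ$, and write $z\preceq z'$ if $\SB$ contains a path
from $z$ to $z'$. We need only the following description, part (1) of which may
be taken as the definition of these graphs.

\begin{prop}\label{prop:SB}\mbox{}
\begin{enumerate}
\item[\rm(1)] {\rm\cite[Proposition~A.1.2]{INS}} The edges of $\SB$ leaving
$(\sigma,\xi)$ correspond to the edges $\sigma\xrightarrow{\beta}\tau$ of
$\QBG(W^{J})$. Such an edge ends at $(\tau,\xi)$ in the Bruhat case and at
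$(\tau,\xi+[\beta^{\vee}]^{J})$ in the quantum case. It belongs to
$\SB_{a\lambda}$ if and only if $a\pair{\lambda}{\beta^{\vee}}\in\BZ$.
\item[\rm(2)] {\rm\cite[Lemmas~4.3.6 and 4.3.7]{NNS}} We have $z\preceq z'$ if and
only if $d(z,z')\ge0$. For $J=\emptyset$, this describes the order $\preceq$ on
$W_{\af}$.
\end{enumerate}
\end{prop}

With steps of equal length as in \eqref{eq:QLS}, a semi-infinite LS path
$\pi\in\SLS(\lambda)$ is a sequence $(z_{1},\dots,z_{N})$ of elements
$z_{j}=(\sigma_{j},\xi_{j})$ such that $\SB_{j\lambda/N}$ contains a path from
$z_{j+1}$ to $z_{j}$ for $1\le j<N$. We have $\iota(\pi):=z_{1}$ and
\[
\wt(\pi):=\frac1N\sum_{j=1}^{N}
\bigl(\sigma_{j}\lambda-\pair{\lambda}{\xi_{j}}\delta\bigr).
\]
For $y\in W_{\af}$ with $\iota(\pi)\preceq\Pi^{J}(y)$, put $y_{0}:=y$, let $y_{j}$
be the maximum element of $\{y'\preceq y_{j-1}\mid\Pi^{J}(y')=z_{j}\}$ (see
Lemma~\ref{lem:max}), and set $\kappa(\pi,y):=y_{N}$.

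For $a\in\BQ$, let $\Gamma_{a}$ be the set of nonnegative integer combinations of
those $\alpha_{i}^{\vee}$ for which $i\notin J$ and $a\lambda_{i}\in\BZ$.

\begin{lem}\label{lem:chain}
The graph $\SB_{a\lambda}$ contains a path from $z=(\sigma,\xi)$ to
$z'=(\tau,\xi')$ if and only if $\sigma\reach{a\lambda}\tau$ and
$d(z,z')\in\Gamma_{a}$.
\end{lem}

\begin{proof}
Either condition implies $z\preceq z'$. It is therefore enough to show that an
arbitrary path from $z$ to $z'$ in $\SB$ lies in $\SB_{a\lambda}$ if and only if
the second condition holds.

Project the given path to $\QBG(W^{J})$, and replace each edge
$\sigma'\xrightarrow{\beta}\tau'$ by a shortest path from $\sigma'$ to $\tau'$ in
$\QBG(W)$. We obtain a path $\bp$ from $\sigma$ to $\tau$ with
$[\wt(\bp)]^{J}=\xi'-\xi$, by Proposition~\ref{prop:para}\,(2). If
$a\pair{\lambda}{\beta^{\vee}}\in\BZ$, the replacement is an $a\lambda$-path by
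Propositions~\ref{prop:para}\,(1) and \ref{prop:shell}\,(3). Conversely, as $u$
moves along an $a\lambda$-path, $u(a\lambda)$ changes by elements of $Q$. So if
the replacement is an $a\lambda$-path, then
$a\pair{\lambda}{\beta^{\vee}}\sigma'\beta=\sigma'(a\lambda)-\tau'(a\lambda)\in Q$.
This forces $a\pair{\lambda}{\beta^{\vee}}\in\BZ$, since every root belongs to a
basis of $Q$. Thus the given path lies in $\SB_{a\lambda}$ if and only if $\bp$
is an $a\lambda$-path.

We now straighten $\bp$ by two moves. If two consecutive labels are equal, they
equal some $\alpha_{i}$ by \eqref{eq:loop}; we delete both edges, which lowers the
weight by $\alpha_{i}^{\vee}$. If two consecutive labels strictly decrease for
$\lhd_{0}$, the two edges form a shortest path, because its ends are distinct and
their lengths have the same parity; we replace it by the increasing path. By
Proposition~\ref{prop:shell}, this second move preserves the length and the
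weight, lowers the label sequence lexicographically, and does not affect whether
we have an $a\lambda$-path.

The process therefore ends, at the increasing path from $\sigma$ to $\tau$. Let
$\alpha_{i_{1}},\dots,\alpha_{i_{r}}$ be the labels of the deleted pairs. Then
$d(z,z')=[\alpha_{i_{1}}^{\vee}+\dots+\alpha_{i_{r}}^{\vee}]^{J}$, and $\bp$ is an
$a\lambda$-path if and only if $\sigma\reach{a\lambda}\tau$ and all the
$a\lambda_{i_{k}}$ are integers. As $\lambda_{i}=0$ for $i\in J$, the last
requirement means $d(z,z')\in\Gamma_{a}$.
\end{proof}

The next formula is also in \cite{NOS}; here is a direct proof.

\begin{lem}\label{lem:max}
Let $y=vt_{\chi}\in W_{\af}$ and $z=(\sigma,\xi)\preceq\Pi^{J}(y)$. Put
$\gamma:=d(z,\Pi^{J}(y))$, $\ha{u}:=\max(\sigma W_{J},\le_{v}^{*})$, and
$\ha{\chi}:=\chi-\wt(\ha{u}\Rightarrow v)-\gamma$. Then $\ha{u}t_{\ha{\chi}}$ is the
maximum element of $\{y'\preceq y\mid\Pi^{J}(y')=z\}$.
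\end{lem}

\begin{proof}
We have $[\ha{\chi}]^{J}=\xi$ by Proposition~\ref{prop:para}\,(2), and
$\gamma\ge0$, so $\ha{u}t_{\ha{\chi}}$ lies in the set. Let $ut_{\chi'}$ be any
element of the set. Then $\gamma':=\chi-\chi'-\wt(u\Rightarrow v)$ satisfies
$\gamma'\ge0$ and $[\gamma']^{J}=\gamma$, whence $\gamma'-\gamma\ge0$. By
Lemma~\ref{lem:lift}\,(1),
$\wt(u\Rightarrow v)=\wt(u\Rightarrow\ha{u})+\wt(\ha{u}\Rightarrow v)$. Hence
$\ha{\chi}-\chi'-\wt(u\Rightarrow\ha{u})=\gamma'-\gamma\ge0$, that is,
$ut_{\chi'}\preceq\ha{u}t_{\ha{\chi}}$.
\end{proof}

\subsection{Proof of Corollary~\ref{icor4}.}

Write $x=wt_{\xi}$. For $y=vt_{\chi}$ and $\pi=(z_{1},\dots,z_{N})$, put
$z_{0}:=\Pi^{J}(y)$, $\eta:=(\sigma_{1},\dots,\sigma_{N})$, and
$\gamma_{j}:=d(z_{j+1},z_{j})$ for $0\le j<N$. For fixed $y$,
Lemma~\ref{lem:chain} shows that the $\pi\in\SLS(\lambda)$ with
$\iota(\pi)\preceq\Pi^{J}(y)$ correspond bijectively to the tuples
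$(\eta,\gamma_{0},\dots,\gamma_{N-1})$ with $\eta\in\QLS(\lambda)$ and
$\gamma_{j}\in\Gamma_{j/N}$. Applying Lemma~\ref{lem:max} $N$ times, we get
\[
\kappa(\pi,y)=\kappa(\eta,v)\,t_{\chi-\zeta(\eta,v)-\sum_{j}\gamma_{j}}.
\]
So $\kappa(\pi,y)=x$ if and only if $\kappa(\eta,v)=w$ and
$\chi=\xi+\zeta(\eta,v)+\sum_{j}\gamma_{j}$. In this case $y\succeq x$ holds
automatically, $\sell(y)-\sell(x)$ has the parity of $\ell(v)-\ell(w)$, and
$\xi_{N}=[\xi]^{J}$. Summation by parts gives
\[
\wt(\pi)=\wt(\eta)+\Bigl(\deg(\eta)-\pair{\lambda}{\xi}
-\sum_{j=0}^{N-1}\frac jN\pair{\lambda}{\gamma_{j}}\Bigr)\delta.
\]
Thus the term of $(y,\pi)$ in \eqref{eq:mainS} is the term of $(v,\eta)$ in
\eqref{eq:main} multiplied by $\prod_{j}q^{-\pair{\mu-j\lambda/N}{\gamma_{j}}}$.
For $i\notin J$, the integers among the numbers $j\lambda_{i}/N$, $0\le j<N$, are
$0,1,\dots,\lambda_{i}-1$. Consequently
\[
\prod_{j=0}^{N-1}\ \sum_{\gamma_{j}\in\Gamma_{j/N}}
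q^{-\pair{\mu-j\lambda/N}{\gamma_{j}}}
=\prod_{i\in I}\prod_{m=0}^{\lambda_{i}-1}\frac{1}{1-q^{-(\mu_{i}-m)}}
=\frac{D_{\mu-\lambda}}{D_{\mu}},
\]
where the geometric series converge in $\BZ[[q^{-1}]]$ because $\mu_{i}-m\ge1$.
Hence \eqref{eq:mainS} is \eqref{eq:main} multiplied by
$D_{\mu-\lambda}/D_{\mu}$. \qed

\begin{rem}\label{rem:gch}
The starting point of \cite{NOS} is the formula of \cite{NS} stating that
$\gch V_{x}^{-}(\lambda)$ is the sum of $\be^{\wt(\pi)}$ over the
$\pi\in\SLS(\lambda)$ with $z_{N}\succeq z_{N+1}:=\Pi^{J}(x)$. By
Lemma~\ref{lem:chain}, whose proof does not use Theorem~\ref{thm:gch}, these
$\pi$ are parametrized by $\eta\in\QLS(\lambda)$ and
$\gamma_{j}=d(z_{j+1},z_{j})\in\Gamma_{j/N}$, $1\le j\le N$. The sum of
$\prod_{j}q^{-\pair{j\lambda/N}{\gamma_{j}}}$ over the $\gamma_{j}$ is
$D_{\lambda}^{-1}$, and we obtain \eqref{eq:gch} for the weight $\lambda$. Thus
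Theorem~\ref{thm:gch} brings in no representation theory beyond that starting
point.
\end{rem}

\appendix
\section*{Appendix.}

\section{An example in type $A_{2}$.}\label{sec:ex}

Let $\lambda=\varpi_{1}$ and $\theta=\alpha_{1}+\alpha_{2}$. We may take $N=1$,
and $\alpha_{1}\lhd_{\lambda}\theta\lhd_{\lambda}\alpha_{2}$. Hence
\[
\oT(\mu,\mu-\varpi_{1})
=(1-\sQ_{L_{\theta,\mu_{1}+\mu_{2}}})(1-\sQ_{L_{\alpha_{1},\mu_{1}}}).
\]
Four paths contribute to the row of $s_{1}$: the path of length $0$,
$s_{1}\xrightarrow{\alpha_{1}}e$, $s_{1}\xrightarrow{\theta}s_{2}s_{1}$, and
$s_{1}\xrightarrow{\theta}s_{2}s_{1}\xrightarrow{\alpha_{1}}s_{2}$. The two edges
labeled $\alpha_{1}$ are quantum edges. Writing $[y]$ for $[\CO_{\bQG(y)}]$, we
get
\[
[\CO_{\bQG}(\lng\varpi_{1})]\otimes[s_{1}]
=\be^{-s_{1}\varpi_{1}}\bigl([s_{1}]-[t_{\alpha_{1}^{\vee}}]-[s_{2}s_{1}]
+[s_{2}t_{\alpha_{1}^{\vee}}]\bigr),
\]
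in agreement with \cite[Appendix~A]{NOS}.

\section{Vanishing when $\mu-\lambda$ is not dominant.}\label{sec:van}

The same matrices give the complement proved in \cite[Appendix~B]{NOS}.

\begin{prop}
If $\lambda,\mu\in P^{+}$ and $\nu:=\mu-\lambda\notin P^{+}$, then the right-hand
side of \eqref{eq:main} is zero.
\end{prop}

\begin{proof}
Expression \eqref{eq:RHS} remains valid, so it suffices to show that
$\oT(\mu,\nu)\sT(\mu,0)\one=0$. Since $\nu_{i}<0\le\mu_{i}$ for some $i$, the
product in \eqref{eq:inv} has a factor with $k=0$, and vanishes. Choose $n\ge1$
with $\nu+n\rho\in P^{+}$. By \eqref{eq:mult},
\[
\oT(\mu,\nu)\,\sT(\mu,0)\,\sT(0,-n\rho)
=\oT(\mu,\nu)\,\sT(\mu,\nu)\,\sT(\nu,-n\rho)=0.
\]
The first block of $\sT(0,-n\rho)$ consists of all the walls through $0$. By
Lemma~\ref{lem:point}, every column of the product over this block is $\one$.
The remaining walls $L_{\beta,k}$ have $k<0$, so by \eqref{eq:square} their
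factors are invertible over the field of fractions. Cancelling them gives the
assertion.
\end{proof}

\end{document}
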